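\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.05in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\OO}{\mathcal O}
\newcommand{\TT}{\mathcal T}

\title[Small scale creation without symmetry]
{Small scale creation without symmetry for the two dimensional Euler equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct smooth initial data for the two dimensional Euler equation whose
vorticity gradient grows double exponentially for all times, with no symmetry
of the domain or of the solution. The construction works in every bounded,
simply connected, piecewise smooth domain that has corners, all of them acute.
The data can be arbitrarily close to a constant in $C^\infty$, and the rate of
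growth is the largest possible. In these domains, and also in the disk, we
obtain lower bounds of exactly the same form as the general upper bound.
\end{abstract}

\maketitle

\section{Introduction}

In a bounded simply connected domain $D\subset\mathbb R^2$, the vorticity of an
ideal incompressible fluid obeys
\begin{equation}\label{euler}
\partial_t\om+u\cdot\nabla\om=0,\qquad u=\nabla^\perp\psi,\qquad
\Delta\psi=\om,\qquad \psi|_{\partial D}=0,
\end{equation}
where $\nabla^\perp=(\partial_2,-\partial_1)$. We call $D$ \emph{admissible} if
$\partial D$ is a Jordan curve which is either smooth, or consists of finitely
many smooth closed arcs meeting at interior angles in $(0,\pi/2)$. In such a
domain a Lipschitz initial vorticity $\om_0$ stays Lipschitz, and
\begin{equation}\label{kappa}
\log\|\nabla\om(\cdot,t)\|_{L^\infty}\le Ce^{\kappa t},\qquad
\kappa=\frac{\max\om_0-\min\om_0}{\pi};
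\end{equation}
see Section~\ref{prelim}. Double exponential bounds originate in the work of
Wolibner \cite{W}, H\"older \cite{H} and Yudovich \cite{Y}.

Kiselev and \v Sver\'ak \cite{KS} discovered that double exponential growth
does occur. In the disk they found data with $\|\om_0\|_{L^\infty}=1$ and
\begin{equation}\label{ks}
\|\nabla\om(\cdot,t)\|_{L^\infty}\ge\|\nabla\om_0\|_{L^\infty}^{\,c\exp(ct)}.
\end{equation}
Xu \cite{X} treated smooth domains with an axis of symmetry, and Cao, Fan and
Qin \cite{CFQ} the hemisphere. Zlato\v s \cite{Z} proved that the maximal rate
for $\|\om_0\|_{L^\infty}=1$ is $2/\pi$. He constructed solutions with
$\log\|\nabla\om\|_{L^\infty}=e^{(2/\pi+o(1))t}$ on the half-plane, and
indicated the extension to smooth symmetric domains. In all these examples the
vorticity is odd under a reflection. Much slower growth has been established
without symmetry; see \cite{N,DEJ,JYZ,AS}. On the whole plane, Chen and Zhang
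\cite{CZ} recently obtained double exponential growth for a solution with
non-integrable vorticity and unbounded velocity.

Section 5 of \cite{KS} asks whether the symmetry can be dispensed with. It
suggests that this should be possible in domains with corners, at a rate that
may depend on the geometry. Itoh, Miura and Yoneda \cite{IMY1,IMY2} studied the
flow at a corner. They found that a right angle supports the mechanism of
\cite{KS}, and that at larger angles the vorticity can lose continuity. At an
acute corner that mechanism is absent: difference quotients based at the vertex
grow at most exponentially. We show that domains with acute corners
nevertheless carry solutions with the fastest possible growth, whatever the
angles are.

\begin{theorem}\label{main}
Let $D$ be an admissible domain with at least one corner. There are $\eps_0>0$
and $\theta_0\in C^\infty(\overline D)$, with $\min\theta_0=0$ and
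$\max\theta_0=1$, such that the following holds for every $0<\eps\le\eps_0$.
The solution of \eqref{euler} with $\om_0=1+\eps\theta_0$ is Lipschitz for all
times, and the limit
\[
\lim_{t\to\infty}e^{-\eps t/\pi}\log\|\nabla\om(\cdot,t)\|_{L^\infty}
\]
exists and is positive and finite.
\end{theorem}

Here $\eps/\pi$ is precisely the number $\kappa$ in \eqref{kappa}. For steep
data we can also determine the dependence on the initial gradient.

\begin{theorem}\label{sharp}
Let $D$ be an admissible domain which either has a corner, or is smooth and has
an axis of symmetry. There are a constant $C$ and a family of data
$\om_0\in C^\infty(\overline D)$, with a common range and with arbitrarily large
$\|\nabla\om_0\|_{L^\infty}$, such that for all $t\ge0$
\begin{equation}\label{twosided}
\big(C^{-1}\|\nabla\om_0\|_{L^\infty}\big)^{\exp(\kappa t)}
\le\|\nabla\om(\cdot,t)\|_{L^\infty}\le
\big(C\|\nabla\om_0\|_{L^\infty}\big)^{\exp(\kappa t)} .
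\end{equation}
In the smooth symmetric case the range is $[-1,1]$, so that $\kappa=2/\pi$.
\end{theorem}

For the disk, \eqref{twosided} brings both constants in \eqref{ks} to their
optimal form, and removes the $o(1)$ from the result of \cite{Z}. We do not
settle the case of a smooth bounded domain without symmetry; see
Section~\ref{disc}.

The idea is as follows. In \cite{KS}, symmetry keeps high vorticity on one side
of a boundary point and low vorticity on the other, so that every scale adds to
the compression at that point. We obtain this separation from a shear. Near a
boundary particle the velocity may fail to be uniformly Lipschitz, but the
logarithmic term has no component across the normal line through the particle.
Hence, if $\om$ is uniformly close to a nonzero constant, fluid crosses this
moving line in one direction only, however rough $\om$ becomes. Fluid could
still travel around the domain and come back from the other side. We prevent
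this by letting the particle run into an acute corner, where the normal line
reaches the opposite wall and cuts off a triangle that nothing can enter. The
gradient grows at the moving particle, not at the vertex, so there is no
conflict with \cite{IMY2}.

After that we follow a shrinking region of constant vorticity. This technique
is from \cite{KS}. That the region can drive itself, and gives the maximal rate
if it opens up to a quadrant, is due to Zlato\v s \cite{Z};
Proposition~\ref{growth} is a sharpened form of his argument. The persistence
of shearing under perturbations has been used for other purposes in
\cite{N,DEJ,GL}.

\section{Preliminaries}\label{prelim}

In this section we prove the upper bound. For the half-plane, with
$2\|\om_0\|_{L^\infty}/\pi$ in place of $\kappa$, it is essentially contained
in \cite{Z}.

\begin{theorem}\label{upper}
Let $D$ be admissible and let $\om_0$ be Lipschitz and not constant. Then
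$\om(\cdot,t)$ is Lipschitz for all $t$. There is $C\ge1$, depending only on
$D$ and the range of $\om_0$, such that
\[
e^{-\kappa t}\log\big(C(1+\|\nabla\om(\cdot,t)\|_{L^\infty})\big)
\]
is a nonincreasing function of $t$.
\end{theorem}

Let $d(x)$ be the smaller of $1$ and the distance from $x$ to the set of
corners. Then
\begin{equation}\label{psid}
|\psi(x)|\le C\|\om\|_{L^\infty}\,d(x)^2 .
\end{equation}
Indeed, $|\psi|\le C\|\om\|_{L^\infty}$ by the maximum principle. Near a
corner, $\overline D$ lies, apart from the vertex, inside a slightly larger
acute sector $\{0<x_2<mx_1\}$. The function $x_2(mx_1-x_2)$ is positive there
and has Laplacian $-2$, so a multiple of it dominates $\pm\psi$.

Dilate by the factor $1/d(x)$ about $x$, and divide $\psi$ by $d(x)^2$. Near
$x$ the stream function is then bounded and the boundary is smooth, uniformly
in $x$. Local elliptic estimates therefore show that $|u|\le Cd$ and that $u$
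is log-Lipschitz in $\overline D$. In an admissible domain every
$\om_0\in L^\infty$ gives a unique global weak solution with bounded vorticity
\cite{Y,LMW}. Since $u$ is log-Lipschitz, $\om$ is transported by a flow of
H\"older homeomorphisms of $\overline D$, which preserves $\partial D$.

\begin{proposition}\label{strain}
Suppose that $|\om(x)-\om(y)|\le(|x-y|/\delta)^\beta$ in $D$, where
$\delta,\beta\in(0,1]$. Then for all $x\in D$ and all unit vectors $e$,
\[
|e\cdot\nabla u(x)\,e|\le\kappa\log\delta^{-1}+C(D,\beta,\|\om\|_{L^\infty}).
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{upper}]
On bounded time intervals $\om$ is uniformly H\"older continuous. So $u$ is
Lipschitz by Proposition~\ref{strain}, and hence so is $\om$. Put
$g(t)=\log(1+\|\nabla\om(\cdot,t)\|_{L^\infty})$, and apply the proposition
with $\beta=1$ and $\delta=c(D)e^{-g(t)}$. The logarithm of the length of a
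material curve changes at a rate at most $\sup|e\cdot\nabla u\,e|$. Therefore
\[
g(t)\le g(t')+\int_{t'}^t(\kappa g+C)\,d\tau,\qquad t'\le t .
\]
By Gronwall's lemma, $e^{-\kappa t}(g(t)+C/\kappa)$ is nonincreasing.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{strain}]
Perform the dilation described above; it preserves the hypothesis. If $x$ is
now close to the boundary, straighten the nearby boundary by a conformal map
whose derivative at $x$ has modulus one. This map and its inverse are uniformly
bounded in $C^3$. In the new variable $y$ we have
$\Delta\psi=\om+O(|y-x|)$. Since $\nabla\psi$ is bounded, the Hessian of $\psi$
at $x$ changes only by a rotation and a bounded term.

Extend $\psi$ oddly and $\om$ evenly across $y_2=0$. In a disk of fixed radius
$r_0$ about $x$, $\psi$ is the Newtonian potential of its Laplacian plus a
bounded harmonic function. Up to a bounded error, the quantity to be estimated
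is thus
\[
\frac1{2\pi}\,\mathrm{p.v.}\int_{|y-x|<r_0}
\frac{\sin2\phi}{|y-x|^2}\,\om(y)\operatorname{sgn}y_2\,dy,
\]
where $\phi$ is the angle between $y-x$ and a fixed direction. The integral of
$\sin2\phi\,\operatorname{sgn}y_2\,d\phi$ over the circle $|y-x|=r$ vanishes
for $r<x_2$ and is $O(x_2/r)$ for $r>x_2$. So on any disk or annulus centered
at $x$ we may subtract a constant from $\om$ at a bounded cost.

For $|y-x|<\delta$ we subtract $\om(x)$, and what remains is bounded by the
H\"older condition. For $|y-x|>\delta$ we subtract the midpoint of the range of
$\om$. Since $\int_0^{2\pi}|\sin2\phi|\,d\phi=4$, what remains is at most
\[
\frac1{2\pi}\cdot4\cdot\frac{\pi\kappa}{2}\log\delta^{-1}+C
=\kappa\log\delta^{-1}+C .
\]
If $x$ is not close to the boundary, the same computation applies without the
reflection.
\end{proof}

We also need coordinates near a corner of angle $\alpha<\pi/2$. Let
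$\Sigma=\{0<\arg z<\alpha\}$, and let $f:\Sigma\to D$ be a conformal map
sending $0$ to the corner. By \cite[Theorem 3.9]{P}, $f'$ extends continuously
to $\overline\Sigma$ near $0$, with $f'(0)\ne0$. After dilating $\Sigma$ and
rotating $D$ we have $f'(0)=1$.

\begin{lemma}\label{conf}
The function $J=|f'|^2$ is Lipschitz near $0$.
\end{lemma}

\begin{proof}
Let $g=\log f'$. On each side of $\Sigma$ we have
$\operatorname{Im}g=\vartheta(\ell)$, where $\ell$ is arc length on
$\partial D$ from the corner, $\vartheta$ is smooth, and $\vartheta(0)=0$.
Comparison with $Cz_1$ gives $|\operatorname{Im}g|\le C|z|$ near $0$. Consider
$g_r(z)=(g(rz)-\operatorname{Re}g(r))/r$ on $\Sigma\cap\{1/4<|z|<4\}$. Its
imaginary part is bounded, and is Lipschitz on the two sides, uniformly for
small $r$. Hence $g_r$ is bounded in $C^{1/2}$ on $\Sigma\cap\{1/2<|z|<2\}$.
The derivative of $\operatorname{Im}g_r$ along the sides equals
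$\vartheta'(\ell)|f'(rz)|$, so it is bounded in $C^{1/2}$ as well. The Schauder
estimate now bounds $g_r'(z)=g'(rz)$ on $|z|=1$.
\end{proof}

\section{The Key Lemma}\label{key}

We begin with a version of the key lemma of \cite{KS} in which no symmetry is
assumed; compare the expansion in \cite{E}. Write
$B_R^+=\{|x|<R,\ x_2>0\}$.

\begin{lemma}\label{keylemma}
Suppose that $\Delta\chi=\rho$, $|\rho|\le M$ and $|\chi|\le MR^2$ in
$B_{2R}^+$, and that $\chi=0$ on $x_2=0$. Then $v=\nabla^\perp\chi$ satisfies,
for $x\in\overline{B_R^+}\setminus\{0\}$,
\begin{equation}\label{expansion}
v(x)-v(0)=\bigg(\frac2\pi\int_{B_R^+\setminus B_{|x|}^+}
\frac{y_1y_2}{|y|^4}\rho(y)\,dy\bigg)(-x_1,x_2)+O(M|x|),
\end{equation}
and $|v(x)|\le CMR$. The constants are universal.
\end{lemma}

\begin{proof}
By scaling, take $R=1$. Extend $\chi$ and $\rho$ oddly in $x_2$. In
$\{|x|<2\}$, $\chi$ is the Newtonian potential of $\rho$ plus a harmonic
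function bounded by $CM$. This gives the bound on $v$, and the harmonic
function contributes $O(M|x|)$ to \eqref{expansion}. In the potential, the
region $|y|<2|x|$ contributes $O(M|x|)$ to each of $v(x)$ and $v(0)$.

For $2|x|<|y|<2$, expand the kernel $\frac1{2\pi}\nabla_x^\perp\log|x-y|$ at
$x=0$. The remainder is $O(|x|^2|y|^{-3})$ and contributes $O(M|x|)$. The
linear term is
\[
\frac{y_1y_2}{\pi|y|^4}(-x_1,x_2)+\frac{y_1^2-y_2^2}{2\pi|y|^4}(x_2,x_1).
\]
The second summand is even in $y_2$, so its integral against $\rho$ vanishes.
The first gives the main term, since changing the region of integration to
$|x|<|y|<1$ costs $O(M|x|)$.
\end{proof}

The feature we need is that the main term has no horizontal component on the
line $x_1=0$.

For the rest of this section we work near a corner of angle $\alpha$, in the
coordinate $z\in\Sigma$. Constants depend only on $D$ and $f$. Let
\[
\om=1+\eps\theta,\qquad 0\le\theta\le1,\qquad 0<\eps\le1 .
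\]
Then $\Delta\psi=J\om$, and particles move with velocity
$V=J^{-1}\nabla^\perp\psi$. Put $\lambda=\frac12\tan\alpha$ and
$\sigma=\frac14\sin\alpha$, and fix $\gamma\in(0,1]$ with
$2+\gamma<\pi/\alpha$.

\begin{lemma}\label{corner}
Let $p>0$ be sufficiently small, $P=(p,0)$, and $\mu=\eps+p^\gamma$. On the
segment $\overline\Sigma\cap\{z_1=p\}$,
\begin{equation}\label{coarse}
V(z)=(z_2-\lambda z_1,\lambda z_2)+O(\mu p).
\end{equation}
For $x\in\overline{B^+_{\sigma p}}\setminus\{0\}$,
\begin{equation}\label{fine}
V(P+x)-V(P)=(x_2,0)+\big(\lambda+\Omega(|x|)\big)(-x_1,x_2)+O(\mu|x|),
\end{equation}
where
\[
\Omega(r)=\frac{2\eps}\pi\int_{B_{\sigma p}^+\setminus B_r^+}
\frac{y_1y_2}{|y|^4}\,\theta(P+y)\,dy .
\]
\end{lemma}

\begin{proof}
The function $\psi_*=\frac12z_2^2-\lambda z_1z_2$ vanishes on
$\partial\Sigma$, is negative in $\Sigma$, and has $\Delta\psi_*=1$. So
$\chi=\psi-\psi_*$ satisfies $\Delta\chi=J\om-1=\eps\theta+O(|z|)$ near $0$.
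Take $2+\gamma<\nu<\pi/\alpha$ and
\[
w=|z|^{2+\gamma}\cos\big(\nu(\arg z-\alpha/2)\big).
\]
Then $w\ge c|z|^{2+\gamma}$ and $\Delta w\le-c|z|^\gamma$ in $\Sigma$. Since
$\psi$ is bounded, the maximum principle gives
$|\chi|\le-\eps\psi_*+Cw$ in a fixed neighborhood of $0$. Where $|z|$ is
comparable to $p$ we thus have $|\chi|\le C\mu p^2$ and
$|\Delta\chi|\le C\mu$. Consequently $|\nabla\chi|\le C\mu p$ there, up to both
sides of $\Sigma$. As $J=1+O(p)$, this proves \eqref{coarse}.

Next apply Lemma~\ref{keylemma} to $\chi(P+\cdot)$, with $R=\sigma p$ and
$M=C\mu$. By Lemma~\ref{conf},
\[
\Delta\chi(P+y)=J(P)\eps\theta(P+y)+(J(P)-1)+O(|y|).
\]
The constant integrates to zero in \eqref{expansion}, so the coefficient of
$(-x_1,x_2)$ there is $J(P)\Omega(|x|)+O(p)$. Add the linear field
$\nabla^\perp\psi_*$ and divide by $J(P)$. Finally, replacing $J(P)^{-1}$ by
$J(P+x)^{-1}$ in front of $\nabla^\perp\psi(P+x)$ costs $O(p|x|)$. This gives
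\eqref{fine}.
\end{proof}

Let $P(t)=(p(t),0)$ be the boundary particle with $p(0)=p_0$. We assume
$\eps\le\eps_0$, where $\eps_0$ and $p_0$ are small constants. By
\eqref{coarse}, $\dot p=-\lambda p+O(\mu p)$, so
\begin{equation}\label{pdot}
-2\lambda p\le\dot p\le-\tfrac12\lambda p ,
\end{equation}
and $\mu=\eps+p(t)^\gamma$ stays small forever. The next lemma is our
substitute for symmetry.

\begin{lemma}\label{barrier}
If $\theta(\cdot,0)=0$ on $\overline\Sigma\cap\{z_1\le p_0\}$, then
$\theta(\cdot,t)=0$ on $\overline\Sigma\cap\{z_1\le p(t)\}$ for all $t\ge0$.
\end{lemma}

\begin{proof}
On the whole segment $\overline\Sigma\cap\{z_1=p\}$ we have
\[
V_1(p,z_2)-V_1(p,0)=z_2\,(1+O(\mu))\ge z_2/2 .
\]
This follows from \eqref{fine} for $z_2\le\sigma p$, and from \eqref{coarse}
for $z_2\ge\sigma p$. Suppose a particle $z(t)$ starts outside the triangle and
first touches it at time $t$. Then $z_1(t)=p(t)$ and $\dot z_1(t)\le\dot p(t)$,
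so $z_2(t)=0$. Thus $z(t)=P(t)$, which contradicts the uniqueness of
trajectories.
\end{proof}

From now on we assume the hypothesis of Lemma~\ref{barrier}, and regard
$\theta$ as a function of the moving coordinate $x=z-P(t)$. With
$Q=(0,\infty)^2$, $\kappa=\eps/\pi$ and $R(t)=\sigma p(t)$, the lemma gives
\begin{equation}\label{Omega}
\Omega(r,t)=2\kappa\int_{Q\cap\{r<|y|<R(t)\}}
\frac{y_1y_2}{|y|^4}\,\theta(y,t)\,dy .
\end{equation}
We usually omit $t$. Since $0\le\theta\le1$,
\begin{equation}\label{mono}
\Omega\ge0,\qquad 0\le\Omega(r)-\Omega(r')\le\kappa\log(r'/r)\quad
\text{for }r\le r'.
\end{equation}

This already yields double exponential growth, though not at the optimal rate.
Put $\xi=x_1-x_2/(2\lambda)$ and
\[
\TT(a,b)=\{0\le x_2\le\lambda x_1,\ \ \xi\ge a,\ \ x_1\le b\}.
\]
In this set $x_1/2\le\xi\le x_1\le|x|\le(1+\lambda)x_1$. Let
$b_0=\sigma p_0/(1+\lambda)$.

\begin{lemma}\label{first}
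There are $a_0\in(0,b_0)$ and $c_1>0$, independent of $\eps$, with the
following property. If $\theta(\cdot,0)=1$ on $\TT(a_0,b_0)$, then for each
$t\ge0$ we have $\theta(\cdot,t)=1$ on a set $\TT(a,b)$ with $0<b\le R(t)$ and
$\log(b/a)\ge e^{c_1\eps t}$.
\end{lemma}

\begin{proof}
For a large constant $C_1$, solve
\[
\dot a=-(\lambda+\Omega(a)-C_1\mu)\,a,\qquad
\dot b=-(\lambda+\Omega(b)+C_1\mu)\,b
\]
with initial values $a_0,b_0$. By \eqref{mono} the solutions are global and
positive. The ratio $b/p$ decreases, so \eqref{fine} applies throughout
$\TT(a,b)$. We check that a particle on any of the three free sides is strictly
leaving this set.

On the side $x_2=\lambda x_1$, since $\Omega\ge0$ and $\mu$ is small,
\[
\frac d{dt}(x_2-\lambda x_1)\ge\lambda^2x_1-C\mu x_1>0 .
\]
On the side $x_1=b$ we have $|x|\ge b$, so
$\dot x_1\ge-(\lambda+\Omega(b)+C\mu)b>\dot b$. On the side $\xi=a$ we have
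$|x|\le2(1+\lambda)a$, so $\Omega(|x|)\ge\Omega(a)-C\eps$ and
\[
\dot\xi=-\lambda\xi-\Omega(|x|)\Big(x_1+\frac{x_2}{2\lambda}\Big)+O(\mu a)
\le-(\lambda+\Omega(a)-C\mu)a<\dot a .
\]
No particle enters, and therefore $\theta=1$ on $\TT(a,b)$ at all times.

Let $L=\log(b/a)$. The set $\TT(a,b)$ contains all points with
$0\le x_2\le\lambda x_1$ and $2(1+\lambda)a\le|x|\le b$. As long as $L\ge0$,
\eqref{Omega} gives $\Omega(a)-\Omega(b)\ge c_1\eps(L-C)$, and so
\[
\dot L\ge c_1\eps(L-C_2)-2C_1p^\gamma .
\]
By \eqref{pdot}, $\int_0^\infty2C_1p^\gamma\,dt\le C_3$. Choose $a_0$ so that
$L(0)=C_2+C_3+1$. Then $L(t)-C_2\ge e^{c_1\eps t}$ for all $t$.
\end{proof}

\section{The Proof of the Main Theorems}\label{proofs}

To reach the exact rate, the region must open up to the whole quadrant so fast
that the total loss in \eqref{Omega}, summed over all scales, stays bounded. We
state the argument in a form that also covers the symmetric case.

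\begin{proposition}\label{growth}
Let $K,\kappa>0$ and $0\le\zeta_0<1$. There is $L_*=L_*(K,\kappa,\zeta_0)$ with
the following property. Let $R(t)\ge R(0)e^{-Kt}$ be continuous and positive.
In $\overline{B^+_{R(t)}}$, let a continuous function $\theta$ be transported
by a continuous vector field $W$ which is log-Lipschitz in $x$ and tangent to
$x_2=0$. Suppose that $0\le\theta\le1$ for $x_1\ge0$ and that
\begin{equation}\label{W}
|W(x,t)-\Omega(|x|,t)(-x_1,x_2)|\le K|x| ,
\end{equation}
with $\Omega$ given by \eqref{Omega}. Suppose also that
\[
\theta(\cdot,0)=1\ \text{ on }\
U=\{x_2\ge0,\ |x|<b_0,\ x_1>a_0+\zeta_0|x|\},
\]
where $b_0\le R(0)$ and $L_0=\log(b_0/a_0)>L_*$. Then for every $t\ge0$ there
is a point $(x_1,0)$ at which $\theta(\cdot,t)=1$ and
\begin{equation}\label{close}
0<x_1\le\frac{2b_0}{1-\zeta_0}
\exp\big(-(L_0-L_*)e^{\kappa(t-\zeta_0)}\big).
\end{equation}
\end{proposition}

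\begin{proof}
Put $q=1-\zeta_0$ and $N=3K+2\kappa+1$, and define successively
\begin{gather*}
\Lambda=\frac{4N}{\kappa q^2},\qquad S_0=\frac{4\Lambda}q,\qquad
S=\frac{2S_0}q,\qquad K_1=\frac{2NS^2}\Lambda,\qquad K_2=\frac{8N}q,\\
L_1=S_0+\frac{K_1+K_2}\kappa,\qquad L_*=\frac{L_1}q .
\end{gather*}
Note that $\Lambda\ge1$ and $K_1\ge K$. Let $\zeta(t)=\zeta_0e^{-t}$, and solve
\begin{equation}\label{odes}
\dot b=-(\Omega(b)+K_1)\,b,\qquad \dot L=\kappa\big((1-\zeta)L-L_1\big)
\end{equation}
with initial values $b_0,L_0$. Set $a=be^{-L}$. Then $0<b(t)\le R(t)$, and $L$
is increasing. The function $A(t)=\kappa\int_0^t(1-\zeta)$ satisfies
$A\ge\kappa qt$ and $A\ge\kappa(t-\zeta_0)$. Hence
\begin{equation}\label{Lt}
L(t)=e^{A(t)}\Big(L_0-\kappa L_1\int_0^te^{-A}\Big)
\ge(L_0-L_*)e^{\kappa(t-\zeta_0)} .
\end{equation}

Use polar coordinates $r,\phi$. For $0<r<b$ put
\[
s=\log\frac br,\qquad \eta=\zeta+\frac\Lambda s,\qquad G=x_1-a-\eta r,
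\]
and let $\OO_t=\{x_2\ge0,\ 0<r<b,\ G\ge0\}$. On $\OO_t$ we have $\eta\le1$ and
$\Lambda\le s\le L$. Thus $\OO_t$ is compact, and $\OO_0\subset U$. We claim
that $\theta=1$ on $\OO_t$ for all $t$. The proof rests on the inequality
\begin{equation}\label{low}
\Omega(r)-\Omega(b)\ge\kappa\big((1-\zeta)s-S_0\big),\qquad a\le r\le b .
\end{equation}

\emph{Step 1: if $\theta=1$ on $\OO_t$, then \eqref{low} holds at time $t$.}
On the circle of radius $be^{-\tau}$, the set $\OO_t$ is given by
$\cos\phi\ge\zeta+h(\tau)$, where $h(\tau)=\Lambda/\tau+e^{\tau-L}$. By
\eqref{Omega},
\[
\Omega(r)-\Omega(b)\ge\kappa\int_0^s\big(1-(\zeta+h(\tau))^2\big)_+\,d\tau .
\]
Discard the range $\tau<\Lambda$. By the Cauchy--Schwarz inequality,
$(\zeta+h)^2\le\zeta+h^2/q$, and $\int_\Lambda^Lh^2\,d\tau\le2\Lambda+1$. Since
$\Lambda+(2\Lambda+1)/q\le S_0$, we obtain \eqref{low}.

\emph{Step 2: if \eqref{low} holds, then $\dot G<0$ for every particle on
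$\{G=0\}$.} Write $\Omega=\Omega(r)$. By \eqref{W},
\[
\dot x_1\le-\Omega x_1+Kr,\qquad
\dot r\ge-\Omega r+2\Omega r\sin^2\phi-Kr .
\]
Together with \eqref{odes} and \eqref{mono}, the second inequality gives
\[
\dot s\le\Omega-\Omega(b)+K-K_1\le\kappa s+K-K_1 .
\]
We have $\dot G=\dot x_1-\eta\dot r-\dot a+\zeta r+\Lambda r\dot s/s^2$. Using
$x_1-\eta r=a$, $\eta\le1$ and $s\ge\Lambda\ge1$, we get
\[
\dot G\le-\Omega a-\dot a-2\eta\Omega r\sin^2\phi
+\Big(3K+\kappa+1-\frac{\Lambda K_1}{s^2}\Big)r .
\]
By \eqref{odes}, \eqref{low} and the definition of $L_1$,
\[
-\Omega a-\dot a=a\big(\Omega(b)-\Omega+K_1+\dot L\big)
\le\kappa a(L-s)-K_2a\le\kappa r-K_2a,
\]
because $L-s=\log(r/a)\le r/a$. Altogether,
\begin{equation}\label{Gdot}
\frac{\dot G}r\le N-\frac{\Lambda K_1}{s^2}-\frac{K_2a}r
-2\eta\Omega\sin^2\phi .
\end{equation}
The three subtracted terms are nonnegative. The first is at least $2N$ if
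$s\le S$, and the second is at least $2N$ if $a/r\ge q/4$. In the remaining
case,
\[
0\le\cos\phi=\frac ar+\zeta+\frac\Lambda s\le1-\frac q2 ,
\]
so $\sin^2\phi\ge q/2$. Also $\Omega\ge\kappa(qs-S_0)\ge\kappa qs/2$ by
\eqref{low}. Since $\eta\ge\Lambda/s$, the third term is then at least
$\Lambda\kappa q^2/2=2N$. In every case $\dot G\le-Nr$.

\emph{Step 3: conclusion.} By Step 1, \eqref{low} holds at $t=0$, and it is a
closed condition in $t$. Suppose it holds on $[0,T]$. By Step 2, every particle
in $\OO_T$ comes from $\OO_0$. The set $U$ is a relative neighborhood of
$\OO_0$. By compactness, for $t$ slightly larger than $T$ every particle in
$\OO_t$ comes from $U$. Step 1 then gives \eqref{low} for these $t$. So
\eqref{low} holds forever, and the claim follows.

At the point $(2a/q,0)$ we have $s=L-\log(2/q)\ge2\Lambda/q$, because
$L\ge L_*\ge4\Lambda/q^2$. Hence $\eta\le1-q/2$ there, and the point belongs to
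$\OO_t$. Now \eqref{close} follows from \eqref{Lt} and $b\le b_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $a_0,b_0$ from Lemma~\ref{first}. Choose a smooth $0\le\theta_0\le1$ which
equals $1$ on $P(0)+\TT(a_0,b_0)$ and is supported in a small neighborhood of
this set, inside $\{z_1>p_0\}$. It defines a smooth function on $\overline D$,
independent of $\eps$.

Fix $0<\eps\le\eps_0$. By \eqref{fine}, \eqref{pdot} and Lemma~\ref{barrier},
the field $W=V(P+x)-V(P)$ and the radius $R=\sigma p$ satisfy the assumptions
of Proposition~\ref{growth}, from any starting time, with $\kappa=\eps/\pi$ and
a fixed $K$. Let $\zeta_0=(1+\lambda^2)^{-1/2}$. Then
\[
\{x_2\ge0,\ |x|<b,\ x_1>2a+\zeta_0|x|\}\subset\TT(a,b).
\]
By Lemma~\ref{first}, there is a time $t_1$ from which the proposition applies
with $L_0\ge L_*+1$.

At $P(t)$ the vorticity equals $1$. At the boundary point supplied by
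\eqref{close} it equals $1+\eps$. Since $f'$ is bounded near the corner,
\[
\|\nabla\om(\cdot,t)\|_{L^\infty}\ge
c\,\eps\exp\big(e^{\kappa(t-t_1-1)}\big),\qquad t\ge t_1 .
\]
So the lower limit of $e^{-\kappa t}\log\|\nabla\om(\cdot,t)\|_{L^\infty}$ is
positive. By Theorem~\ref{upper}, the limit exists and is finite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
The upper bound follows from Theorem~\ref{upper}. For the lower bound we use
Proposition~\ref{growth} with $\zeta_0=0$, $b_0=R(0)$, and $a_0$ as a small
parameter.

If $D$ has a corner, take $\om_0=1+\eps_0\theta_0$. Here $\theta_0$ is the
product of a fixed cutoff, equal to $1$ on $B^+_{R(0)}$, and a smooth function
of $x_1/a_0$ that increases from $0$ for $x_1\le0$ to $1$ for $x_1\ge a_0$. The
assumptions on $W$ were checked above.

If $D$ is smooth and symmetric, map the upper half-plane conformally onto $D$
so that $x_1\mapsto-x_1$ corresponds to the reflection. The Jacobian $J$ is
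smooth and positive on $\overline{B_2^+}$. Let $\om_0=g(C\ell/a_0)$, where
$\ell$ is the signed distance to the axis, positive for $x_1>0$, and $g$ is
smooth, odd, nondecreasing and equal to $1$ on $[1,\infty)$. For a suitable
$C$, we have $\om_0=1$ on $B_1^+\cap\{x_1>a_0\}$. The solution stays odd, so
the axis is invariant, $V(0)=0$, and $0\le\om\le1$ in $Q$. Apply
Lemma~\ref{keylemma} to $\psi$, and use $J(x)=J(0)+O(|x|)$ as in
Lemma~\ref{corner}. This gives \eqref{W} with $W=V$, $\theta=\om$, $R=1$ and
$\kappa=2/\pi$.

In both cases $\|\nabla\om_0\|_{L^\infty}$ is comparable to $1/a_0$, and
$\theta$ vanishes at $x=0$. By \eqref{close}, with some $0<c\le1$,
\[
\|\nabla\om(\cdot,t)\|_{L^\infty}\ge
c\,\big(e^{-L_*}b_0/a_0\big)^{\exp(\kappa t)}
\ge\big(C^{-1}\|\nabla\om_0\|_{L^\infty}\big)^{\exp(\kappa t)} .\qedhere
\]
\end{proof}

\noindent\emph{Remarks.}
1. The proof of Theorem~\ref{main} applies to every Lipschitz
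$0\le\theta_0\le1$ that vanishes on the triangle $\{z_1\le p_0\}$ and equals
$1$ on $P(0)+\TT(a_0,b_0)$. Elsewhere $\theta_0$ is arbitrary.

2. The lower bounds use nothing about the flow away from the chosen corner,
except that $\psi$ is bounded and $1\le\om\le1+\eps$. We assumed the other
corners to be acute in order to have uniqueness and Theorem~\ref{upper}.

\section{Discussion}\label{disc}

We have shown that a reflection symmetry is not needed for the fastest creation
of small scales in a bounded domain. A background shear can separate high from
low vorticity for all times. The resulting rate is determined by the
oscillation of the vorticity alone, and does not depend on the angle of the
corner or on the shape of the domain.

The question of \cite{KS} about an arbitrary bounded domain with \emph{smooth}
boundary remains open. Lemma~\ref{keylemma} and Proposition~\ref{growth} apply
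there without change. What is missing is Lemma~\ref{barrier}, which uses the
second wall to keep out returning fluid. If such fluid filled many scales on
the wrong side of the boundary particle, $\Omega$ could become large and
negative and flatten the region $\OO_t$. We have not been able to rule this
out. Our data are also exactly constant near the corner, and we do not know
whether the growth persists under all small perturbations. Finally, the growth
found here takes place on the boundary. Double exponential growth away from
boundaries is still unknown for solutions of finite energy.

\end{document}
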